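\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\tuple}[1]{\mathbf{#1}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\semi}{\mathtt{;}}
\newcommand{\surhom}{\twoheadrightarrow}

\title{Quantified Constraints and the Idempotency Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algebraic theory of the constraint satisfaction problem begins by passing to a core and adding constants, after which all polymorphisms are idempotent. Chen, Madelaine and Martin asked whether constants may likewise be assumed for the quantified constraint satisfaction problem (QCSP). We study three forms of this question.

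Firstly, we prove that no finite analogue of the reduction to cores exists. We give a finite structure $\LL$ such that $\QCSP(\LL)$ is in P, while $\QCSP(\B)$ is co-NP-hard for \emph{every} finite $\B$ with constants to which $\LL$ has a gadget reduction. Hardness persists, non-uniformly, for all polynomial-time reductions that give each universal variable a bounded block of variables and remain correct when universal variables are identified.

Secondly, we show that constants come for free over a countable domain. Each finite $\A$ has a canonical countable core with the same QCSP, any finitely many of whose elements can be named without changing the complexity. By contrast the finite Q-cores need not be unique, which answers another question of Chen, Madelaine and Martin.

Finally, we show that constants may be assumed for the counting version of the QCSP, and we classify that problem over all finite templates. It is in FP, or Turing equivalent to a \#P-complete problem, or Turing equivalent to a Pspace-complete problem.
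\end{abstract}

\section{Introduction}

For a finite structure $\A$, the \emph{constraint satisfaction problem} $\CSP(\A)$ asks whether a given primitive positive sentence holds on $\A$. Every such problem is in P or NP-complete \cite{Bulatov17,Zhuk20}. Both proofs of this dichotomy start with the same step \cite{BJK}. One replaces $\A$ by its core, which has the same CSP, and then adds a constant for each element, which does not change the complexity. The polymorphisms of the resulting template are idempotent, and the algebraic method depends heavily on this.

The \emph{quantified constraint satisfaction problem} $\QCSP(\A)$ permits universal quantifiers as well. It is always Pspace-complete or in $\Pi^{\mathrm P}_2$ \cite{Zhuk24}, and it can be complete for several classes within $\Pi^{\mathrm P}_2$ \cite{ZM,Zhuk24}. Here one may not pass to the core, since a universal variable ranges over the whole domain. Much of the theory was therefore developed for templates that have constants from the outset, including the three-element classification of Zhuk and Martin \cite{ZM}. The absence of a method for adding constants is singled out in \cite{Zhuk24} as the reason for that restriction.

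Chen, Madelaine and Martin \cite{CMM} looked for such a method. They characterised when two finite templates have the same QCSP, and proposed minimal representatives called \emph{Q-cores}. They also found a template none of whose representatives has definable constants. They ended with two questions on this subject. Is the Q-core unique? And is every $\QCSP(\A)$ at least polynomial-time equivalent to some $\QCSP(\B)$, where $\B$ is finite and has definable constants? The purpose of the second question was to justify working with idempotent polymorphisms alone. We call it the \emph{idempotency problem}.

Our main result is that no reduction resembling the one for the CSP can provide this justification. We construct a finite template $\LL$ whose QCSP is in P. If $\LL$ has a gadget reduction to a finite template $\B$ with constants, of whatever size and signature, then $\QCSP(\B)$ is co-NP-hard. Thus, unless $\mathrm{P}=\mathrm{NP}$, there are tractable QCSPs that cannot be obtained from any tractable finite idempotent template by definitions, powers and changes of representative. A classification of the idempotent case would not transfer to the general case by these means.

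The obstruction is not particular to gadgets. Call a reduction \emph{local} if it replaces each universal variable by a bounded block of variables, and stays correct when universal variables are identified. Apart from this it may be any polynomial-time algorithm. We prove that $\LL$ has no local reduction to a tractable finite template with constants, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.

The template $\LL$ is tractable because of the pigeonhole principle. A sentence that involves many universal variables in a non-trivial way is false, and a sentence with few can be evaluated by brute force. A finite $\B$ has only boundedly many ways to tell universal variables apart, and constants allow us to use all of them up in advance. After that, $\B$ can no longer detect that there are too many variables, and a hard problem is exposed.

We do not settle the idempotency problem for unrestricted polynomial-time equivalence. A negative answer in that form would imply $\mathrm{P}\neq\mathrm{Pspace}$. Our $\LL$ is no counterexample to it, since an unrestricted reduction may simply solve the instance.

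In the second part of the paper we show that the obstruction disappears over an infinite domain. To each finite $\A$ we attach a countable structure $\Omega(\A)$ with the same QCSP. Any finite set of its elements may be named at no cost in complexity. Moreover, $\Omega(\A)$ and $\Omega(\A')$ are isomorphic exactly when $\QCSP(\A)=\QCSP(\A')$. So $\Omega(\A)$ has the two properties for which cores are used. We show by example that Q-cores are not unique.

The last part concerns the problem $\#\QCSP(\A)$ of counting the assignments that satisfy a quantified conjunctive formula. Here constants can be added to $\A$ itself. Combining this with the theorems of Bulatov \cite{Bulatov13}, Dyer and Richerby \cite{DR}, and Zhuk \cite{Zhuk24}, we obtain a trichotomy for all finite templates.

Section~\ref{sec:prelim} fixes notation. The negative result occupies Section~\ref{sec:idem}, the countable core Section~\ref{sec:core}, and counting Section~\ref{sec:count}. Some open questions are collected at the end.

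\textbf{Related work}. Outermost universal variables serve as substitutes for constants in \cite{CMM,Zhuk21,Zhuk24}, and our countable core is built on this idea. Zhuk \cite{Zhuk21} uses it to classify the templates with polynomially generated powers, with or without constants. His reduction eliminates universal quantifiers altogether, and does not apply to $\LL$ (see Section~\ref{sec:limit}). Our first two results have a parallel in Barto's theorem that a tractable promise CSP may be explained by an infinite template and by no finite one \cite{Barto}, though the proofs are unrelated. The Boolean case of $\#\QCSP$ was classified by Bauland et al.\ \cite{Bauland}. The question of \cite{CMM} on finite entailment, which we do not discuss, was answered by Bova and Mogavero \cite{BM}.

\section{Global Preliminaries}
\label{sec:prelim}

Signatures are finite and relational, and $A$ denotes the domain of $\A$. A formula is \emph{positive Horn} (pH) if it is built from atoms, including equalities, by $\wedge$, $\exists$ and $\forall$. It is \emph{primitive positive} (pp) if it does not use $\forall$. We regard $\QCSP(\A)$ as the set of pH sentences true on $\A$, and describe the evaluation of a prenex sentence as the usual game between Universal and Existential. We write $\forall\varphi$ for the universal closure of $\varphi$. If $\sigma$ is a map on the free variables of $\varphi$, then $\varphi^\sigma$ is the result of substituting $\sigma(x)$ for each such $x$.

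We write $\A\surhom\B$ if some homomorphism maps $\A$ onto $\B$. For finite structures, $\QCSP(\A)\subseteq\QCSP(\B)$ iff $\A^r\surhom\B$ for some finite $r$ \cite{CMM}.

A finite structure \emph{has constants} if every singleton is among its unary relations, and $\A^c$ is the expansion of $\A$ by these relations. The constants are \emph{definable} in $\B$ if there is a satisfiable pH formula $\eta$, with a free variable $v_b$ for each $b\in B$, whose satisfying assignments are all automorphisms of $\B$. This holds in every core. In that case $\QCSP(\B^c)$ reduces to $\QCSP(\B)$: replace each atom $x=b$ by $x=v_b$, conjoin $\eta$, and quantify the $v_b$ existentially on the outside.

\section{The Idempotency Problem}
\label{sec:idem}

Our reductions need only be defined on $\Pi_2$ sentences, that is, on the universal closures of pp formulae.

\begin{definition}
A \emph{local reduction} of width $d$ from $\A$ to $\B$ is a polynomial-time algorithm of the following kind. Its input is a pp formula $\varphi$ over $\A$, with set of free variables $X$. Its output is a pH formula $\varphi^*$ over $\B$, with a block of $d$ free variables for each $x\in X$. For every $\sigma:X\to X$ we require
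\[
\A\models\forall\varphi^\sigma \quad\Longleftrightarrow\quad \B\models\forall(\varphi^*)^\sigma,
\]
where on the right $\sigma$ substitutes blocks for blocks.

It is a \emph{gadget reduction} if, for some fixed $e$, the formula $\varphi^*$ is obtained as follows. Each free variable is replaced by its block, and each existential variable by a block of $e$ existential variables. Each atom is replaced by a pH formula in the corresponding blocks, which depends only on the relation symbol and on which arguments are free.
\end{definition}

A replacement by gadgets commutes with $\sigma$. It is therefore a local reduction as soon as it preserves the truth value of $\Pi_2$ sentences. A general local reduction may process the quantified part of $\varphi$ in any way, and may introduce polynomially many quantified variables with any alternation.

\begin{ex}
\label{ex:gadget}
Suppose that some structure with domain $B^d$, whose relations are pH-definable in $\B$, has the same QCSP as $\A$. Replacing atoms by their definitions gives a gadget reduction from $\A$ to $\B$. In particular, if $\QCSP(\A)=\QCSP(\A')$, then the identity is a gadget reduction from $\A$ to $(\A')^c$. This is the form taken by the classical reduction to a core with constants.
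\end{ex}

\begin{thm}
\label{thm:main}
There is a finite structure $\LL$ with the following properties, where $\B$ ranges over all finite structures with constants.
\begin{itemize}
\item[I.] $\QCSP(\LL)$ is in $\mathrm{P}$.
\item[II.] If $\LL$ has a gadget reduction to $\B$, then $\QCSP(\B)$ is co-NP-hard under polynomial-time many-one reductions.
\item[III.] If $\LL$ has a local reduction to $\B$, then $\mathrm{NP}\subseteq\mathrm{P}^{\QCSP(\B)}/\mathrm{poly}$.
\end{itemize}
\end{thm}

By Section~\ref{sec:prelim}, Parts II and III also hold when the constants are merely definable in $\B$. Example~\ref{ex:gadget} gives the following special case, which covers all Q-cores of $\LL$.

\begin{cor}
If $\A$ is finite and $\QCSP(\A)=\QCSP(\LL)$, then $\QCSP(\A)$ is in $\mathrm{P}$ and $\QCSP(\A^c)$ is co-NP-hard.
\end{cor}

\subsection{A template for decision lists}

We consider words whose symbols are Boolean literals $x$ and $\neg x$, and the semicolon. Such a word $w$ has the form $t_1\semi t_2\semi\cdots\semi t_m$, where each \emph{term} $t_i$ is a possibly empty sequence of literals, read as a conjunction. Viewed in this way, we call $w$ a \emph{list}. The \emph{index} $\ind_w(u)$ of a Boolean assignment $u$ is the least $i$ such that $u$ satisfies $t_i$, or $\infty$ if there is none. The list is \emph{faithful} if distinct assignments to its variables have distinct indices. We write $w^\sigma$ for the result of substituting $\sigma(x)$ for each variable $x$.

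\begin{ex}
The list $x\,\neg y\,\semi\,\neg x\,y\,\semi\,x$ is faithful. The list $x\,\neg x\,\semi\,y\,\neg y\,\semi\,x$ is not, since its four assignments share the indices $3$ and $\infty$.
\end{ex}

A finite automaton can compare the indices of two assignments $u_1$ and $u_2$. At a literal on the variable $x$ it is given the \emph{letter} $(u_1(x),u_2(x))\in\{0,1\}^2$. Its set of states $Q$ consists of the four subsets of $\{1,2\}$ and a further state $\top$. It starts in $\{1,2\}$. All transitions fix $\top$. For $q\subseteq\{1,2\}$ and a letter $a=(a_1,a_2)$, the transitions for positive literals, negative literals and semicolons are
\[
\delta_+(q,a)=\{i\in q:a_i=1\},\qquad \delta_-(q,a)=\{i\in q:a_i=0\},
\]
\[
\delta_\semi(\emptyset)=\{1,2\},\qquad \delta_\semi(\{1,2\})=\top,
\]
and $\delta_\semi$ is undefined on singletons. The accepting states are $\emptyset$, $\{1,2\}$ and $\top$. As long as neither assignment has satisfied an earlier term, the state records which of them satisfy the current term so far. Hence the run is defined and accepting iff $\ind_w(u_1)=\ind_w(u_2)$.

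The domain of $\LL$ consists of the four letters and the $64$ \emph{configurations} $(S,f)$, where $S\subseteq Q$ and $f\in\{0,1\}$. We call $f$ the \emph{flag}. There are five relations. In each of them $s=(S,f)$ and $s'=(S',f')$ must be configurations, while $a$ may be any element. We apply a transition to a set of states by taking the image.
\begin{itemize}
\item $\mathit{Init}(s)$ holds iff $\{1,2\}\in S$.
\item $\mathit{Fin}(s)$ holds iff $f=0$ or $S$ contains no accepting state.
\item $R_\semi(s,s')$ holds iff $f=f'$ and $\delta_\semi(S)\subseteq S'$.
\item For $\epsilon\in\{+,-\}$ and a letter $a$, $R_\epsilon(s,a,s')$ holds iff $f=f'$, $\delta_\epsilon(S,a)\subseteq S'$, and $a_1\neq a_2$ implies $f=1$. If $a$ is not a letter, it holds iff $f=f'$.
\end{itemize}

For a list $w$ with $k$ symbols, define the pp formula
\[
\varphi_w:=\exists s_0\ldots\exists s_k\ \ \mathit{Init}(s_0)\wedge\beta_1\wedge\cdots\wedge\beta_k\wedge\mathit{Fin}(s_k).
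\]
Here $\beta_i$ is $R_+(s_{i-1},x,s_i)$, $R_-(s_{i-1},x,s_i)$ or $R_\semi(s_{i-1},s_i)$, according as the $i$th symbol of $w$ is $x$, $\neg x$ or a semicolon. Note that $(\varphi_w)^\sigma=\varphi_{w^\sigma}$.

\begin{lem}
\label{lem:faithful}
$\LL\models\forall\varphi_w$ iff $w$ is faithful.
\end{lem}
\begin{proof}
A non-letter in the middle position of $R_+$ or $R_-$ imposes less than any letter does. So we need only consider assignments of letters, which encode pairs $u_1,u_2$. If $u_1=u_2$, then giving every $s_i$ the value $(Q,0)$ satisfies all atoms. If $u_1\neq u_2$, then all flags must be $1$. The least possible set in $s_i$ then consists of the state of the run after $i$ symbols, and is empty once the run is undefined. So $\varphi_w$ fails exactly when $u_1\neq u_2$ and the automaton accepts.
\end{proof}

\subsection{An algorithm for $\QCSP(\LL)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part I]
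Take a prenex pH sentence. Consider an equality between distinct variables. If the one quantified later is universal, the sentence is false. Otherwise we remove the equality by substituting the earlier variable for the later. The sentence is also false if a universal variable occupies a position that requires a configuration. So assume that universal variables occur only in middle positions.

As in Lemma~\ref{lem:faithful}, we may restrict Universal to letters. We may restrict Existential to configurations, since a letter is forbidden in the outer positions and is never better for her in the middle. An atom with an existential variable in the middle now only equates two flags. Call such an atom \emph{idle}.

Form a digraph on the existential variables, with an edge from $s$ to $s'$ for each atom $R_\semi(s,s')$ or $R_\pm(s,x,s')$. Different weak components interact only through universal variables, so the sentence is true iff its restriction to each component is true. Consider a component with $n$ existential variables, in whose atoms $r$ universal variables occur. A \emph{route} is a directed path of non-idle edges, possibly of length zero, from a variable constrained by $\mathit{Init}$ to one constrained by $\mathit{Fin}$. There are three cases.

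(No route exists.) Existential plays $(Q,1)$ on the variables reachable by non-idle edges from a variable constrained by $\mathit{Init}$, and $(\emptyset,1)$ on the others. This wins, so the component is true.

(A route exists and $2^r>n+1$.) A shortest route spells a list $w$ with at most $n$ terms, so there are at most $n+1$ indices. Two distinct Boolean assignments $u_1,u_2$ to the $r$ universal variables therefore have the same index in $w$. Universal plays the letters that encode them. Some atom of the component forces a flag to be $1$, and hence all its flags are $1$. The accepting run along the route then violates $\mathit{Fin}$. So the component is false.

(A route exists and $2^r\leq n+1$.) Universal has $4^r\leq(n+1)^2$ plays. Make a copy of each existential variable for each assignment of letters to the preceding universal variables, and write out all atoms for all plays. The solutions of this system are the winning strategies of Existential. Describe each configuration by six bits, one for each state and one for the flag. Every constraint then becomes a conjunction of clauses with at most two literals. This is a 2-SAT instance of polynomial size.
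\end{proof}

\subsection{Witnesses and separators}

For the rest of the proof, fix a finite $\B$ with constants and a local reduction of width $d$ from $\LL$ to $\B$. Call the elements of $\Lambda:=B^d$ \emph{colours}, and let $\kappa:=|\Lambda|$. Let $w$ be a list with set of variables $X$. A colouring $y:X\to\Lambda$ is a \emph{witness} for $w$ if it falsifies $\varphi_w^*$ in $\B$. By using colours as names of variables, we may form the list $w^y$.

\begin{lem}
\label{lem:witness}
Let $w$ be a list with set of variables $X$.
\begin{itemize}
\item[(i)] If $y$ is a witness for $w$, then $w^y$ is not faithful.
\item[(ii)] If $\sigma:X\to X$ and $w^\sigma$ is not faithful, then $w$ has a witness of the form $y'\circ\sigma$.
\item[(iii)] Given $w$ and a set of equations of the forms $y(x)=y(x')$ and $y(x)=c$, with $c\in\Lambda$, we can construct in polynomial time a pH sentence that is false on $\B$ iff some witness obeys the equations. With an oracle for $\QCSP(\B)$, we can find such a witness in polynomial time if there is one.
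\end{itemize}
\end{lem}
\begin{proof}
For (i), let $\sigma$ map each variable to a fixed representative of its colour class. Then $y=y\circ\sigma$ falsifies $(\varphi_w^*)^\sigma$. By locality and Lemma~\ref{lem:faithful}, $w^\sigma$ is not faithful, and $w^y$ is a renaming of $w^\sigma$. For (ii), the same two facts give a $y'$ that falsifies $(\varphi_w^*)^\sigma$.

For (iii), output a true sentence if the equations are inconsistent. Otherwise identify the equated blocks of $\varphi_w^*$. Fix the blocks with prescribed colours, using outermost existential variables and the constants of $\B$. Quantify the other blocks universally. To find a witness, prescribe the colours of the variables one at a time.
\end{proof}

A term is \emph{contradictory} if it contains some variable and its negation. A word is \emph{void} if it is a sequence of zero or more contradictory terms, each followed by a semicolon. A list is \emph{proper} if its last term is a single positive literal, and each other term contains both a positive and a negative literal. All three properties are preserved by substitution.

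In a proper list with $m$ terms, the all-one assignment has index $m$ and the all-zero assignment has index $\infty$. A proper list in one variable is therefore faithful, and so every witness for a proper list uses at least two colours. Since unfaithful proper lists exist, $\kappa\geq2$.

Let $\Psi_n$, for $n\geq1$, be the set of CNF formulae in the variables $p_1,\ldots,p_n$ that have at most three literals per clause and in which every variable occurs. We regard these as sets of clauses, so $|\Psi_n|\leq2^{O(n^3)}$. Take $\psi\in\Psi_n$ and a tuple $\tuple{z}=(z_1,\ldots,z_k)$ of $k\geq2$ distinct variables. For each non-constant $g\in\{0,1\}^k$, introduce new \emph{private} variables $x_{g,1},\ldots,x_{g,n}$. For each clause $C$ of $\psi$, let the term $t_{g,C}$ consist of
\begin{itemize}
\item the literals $z_j$ for which $g_j=1$ and the literals $\neg z_j$ for which $g_j=0$; and
\item the negations of the literals of $C$, with $x_{g,i}$ in place of $p_i$.
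\end{itemize}
The \emph{separator} $\Sep(\tuple{z},\psi)$ is the sequence of all the terms $t_{g,C}$, each followed by a semicolon.

A satisfying assignment $\alpha$ of $\psi$ allows us to switch the separator off. The \emph{planting equations} for $\alpha$ are
\[
y(x_{g,i})=y(z_j),\quad\text{where $j$ is least such that } g_j=\alpha(p_i).
\]
Such a $j$ exists because $g$ is not constant.

\begin{lem}[Planting]
\label{lem:plant}
If $\alpha$ satisfies $\psi$, and a colouring or substitution $y$ obeys the planting equations for $\alpha$, then $\Sep(\tuple{z},\psi)^y$ is void.
\end{lem}
\begin{proof}
Each clause $C$ has a literal that is true under $\alpha$. Suppose it is $p_i$. Then $t_{g,C}$ contains $\neg x_{g,i}$, and $x_{g,i}$ is identified with some $z_j$ for which $g_j=1$. But $z_j$ also occurs positively in $t_{g,C}$. The case of $\neg p_i$ is symmetric.
\end{proof}

\begin{lem}[Extraction]
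\label{lem:extract}
Let $y$ be a witness for a proper list $w=w_1\,\Sep(\tuple{z},\psi)\,w_2$. Suppose that $w_1^y$ is void, and that $y(z_1),\ldots,y(z_k)$ are distinct and are the only colours used by $y$. For non-constant $g$, set $\alpha_g(p_i):=g_j$, where $y(x_{g,i})=y(z_j)$. Then some $\alpha_g$ satisfies $\psi$.
\end{lem}
\begin{proof}
The variables of $w^y$ are $y(z_1),\ldots,y(z_k)$, so its assignments correspond to the vectors $g\in\{0,1\}^k$. Let $g$ be non-constant. It satisfies no term of $w_1^y$, and no $t_{g',C}^y$ with $g'\neq g$. It satisfies $t_{g,C}^y$ iff $\alpha_g$ falsifies $C$.

Suppose that no $\alpha_g$ satisfies $\psi$. Then the index of each non-constant $g$ is the position of one of its own terms $t_{g,C}$. Of the two constant assignments, one has the position of the last term as its index, and the other has index $\infty$. So $w^y$ is faithful, contrary to Lemma~\ref{lem:witness}(i).
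\end{proof}

A witness must thus either reveal a solution of $\psi$ or use a colour that does not appear on $\tuple{z}$. In both hardness proofs we exclude the second possibility by making the set of colours on $\tuple{z}$ as large as it can be.

\subsection{Gadget reductions}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part II]
Let $M$ be the finite monoid of binary relations on $B^e$ under composition. Choose $\ell\geq1$ such that the $\ell$th power of every element of $M$ is idempotent. The gadget for $R_\semi$ defines an element of $M$. So does the gadget for $R_+$ or $R_-$, once a colour is substituted for its middle block. This gives a monoid homomorphism $h$ from words whose variables are colours to $M$.

Call such a word $v$ \emph{refuted} if $h(v)$ contains no pair $(s,s')$ in which $s$ satisfies the gadget for $\mathit{Init}$ and $s'$ satisfies that for $\mathit{Fin}$. Then $y$ is a witness for $w$ iff $w^y$ is refuted, and this depends only on $h(w^y)$.

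For non-empty $\Delta\subseteq\Lambda$, let $N_\Delta$ be the submonoid formed by the images of the void words with variables in $\Delta$. Let $J_\Delta$ be its minimal ideal. Fix a void word $o_\Delta$ whose set of variables is exactly $\Delta$, with $h(o_\Delta)\in J_\Delta$. For a non-empty set $X$ of variables, let $V(X)$ be the concatenation of the words $o_\Delta^\tau$ over all non-empty $\Delta$ and all $\tau:\Delta\to X$. This word is void, has set of variables $X$, and has length polynomial in $|X|$. For every $y:X\to\Lambda$, some $\tau$ is a right inverse of $y$ on $y(X)$. So $V(X)^y$ is a concatenation of void words over $y(X)$, one of which is $o_{y(X)}$. Hence
\begin{equation}
\label{eq:ideal}
h(V(X)^y)\in J_{y(X)}.
\end{equation}

Call $\Delta$ \emph{good} if there is a refuted proper list $o\,v$, with set of variables $\Delta$, such that $o$ is void and $h(o)\in J_\Delta$. For variables $a$ and $b$, the list $V(\{a,b\})\,a$ is proper and not faithful. It therefore has a witness, whose two colours form a good set by (\ref{eq:ideal}). Fix a good set $\Delta=\{z_1,\ldots,z_k\}$ of maximum size, together with its list $o\,v$.

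Given $\psi\in\Psi_n$, let $X$ consist of $z_1,\ldots,z_k$ and the private variables of $\Sep(\tuple{z},\psi)$. Form the proper list
\[
w:=o\ \bigl(V(X)\ \Sep(\tuple{z},\psi)\ o\bigr)^{\ell}\ v.
\]
We claim that $\psi$ is satisfiable iff $w$ has a witness $y$ with $y(z_j)=z_j$ for all $j$. By Lemma~\ref{lem:witness}(iii), the claim reduces unsatisfiability to $\QCSP(\B)$.

(Forwards.) Put $y(z_j):=z_j$ and extend $y$ by the planting equations for a satisfying assignment. By Lemma~\ref{lem:plant}, the element
\[
\iota:=h\bigl(V(X)^y\ \Sep(\tuple{z},\psi)^y\ o\bigr)^{\ell}
\]
is an idempotent in $N_\Delta h(o)$. In a finite monoid, each element of the minimal ideal generates a minimal left ideal. Hence $N_\Delta\iota=N_\Delta h(o)$. So $h(o)\in N_\Delta\iota$, which gives $h(o)\iota=h(o)$. It follows that $h(w^y)=h(o\,v)$, and $y$ is a witness.

(Backwards.) The list $w^y$ is refuted and proper. Its prefix $o\,V(X)^y$ is void, and has its image in $J_{y(X)}$ by (\ref{eq:ideal}). So $y(X)$ is good. It contains $\Delta$, and hence equals $\Delta$ by maximality. Lemma~\ref{lem:extract}, applied to the first copy of the separator, shows that $\psi$ is satisfiable.
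\end{proof}

\subsection{Arbitrary local reductions}

We can no longer insert a separator into a list unnoticed, since the reduction may inspect the whole list. Instead we include from the start a separator for every tuple that could be needed, and we plant solutions in those that turn out not to be needed. The proof ends with an averaging argument of the kind used by Ko \cite{Ko} for P-selective sets.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part III]
Fix $n$. We define certain tuples of distinct variables, called \emph{slots}. Each slot has its own set of private variables $x_{g,i}$. For two fixed variables $a$ and $b$, the pair $(a,b)$ is a slot. Suppose that $\tuple{z}$ is a slot of length less than $\kappa$. If $x$ is not an entry of $\tuple{z}$, and is private to a prefix of $\tuple{z}$, then $(\tuple{z},x)$ is a slot. Here and below, $\tuple{z}$ counts as one of its own prefixes. Each slot has at most $\kappa2^\kappa n$ immediate extensions, so the number of slots is polynomial in $n$.

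Suppose each slot $\tuple{z}$ is given a satisfiable formula $\psi_{\tuple{z}}\in\Psi_n$. Let $\alpha_{\tuple{z}}$ be its lexicographically first satisfying assignment. Let $w$ consist of all the separators $\Sep(\tuple{z},\psi_{\tuple{z}})$, with longer slots first, followed by the single literal $a$. This list is proper.

For a slot $\tuple{z}$ and a tuple $\tuple{c}$ of distinct colours of the same length, the \emph{task} $T(\tuple{z},\tuple{c})$ is to find a witness $y$ for $w$ such that
\begin{itemize}
\item $y(\tuple{z})=\tuple{c}$; and
\item $y$ obeys the planting equations for $\alpha_{\tuple{z}'}$ at every slot $\tuple{z}'$ that is not a prefix of $\tuple{z}$.
\end{itemize}

\emph{Some task has a solution.} A planting equation ties a private variable to an entry of its slot. That entry is $a$, $b$, or private to a shorter slot. Following the equations of all slots therefore gives a substitution $\sigma$ onto $\{a,b\}$ that obeys them and fixes $a$ and $b$. By Lemma~\ref{lem:plant}, $w^\sigma$ is a void word in $a$ and $b$ followed by $a$, and so it is not faithful. By Lemma~\ref{lem:witness}(ii) there is a witness $y=y'\circ\sigma$. It uses at least two colours, so $y(a)\neq y(b)$. Thus $y$ solves $T((a,b),(y(a),y(b)))$.

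\emph{Some solvable task admits no new colour.} Choose a solvable task $T(\tuple{z},\tuple{c})$ with $\tuple{z}$ as long as possible, and let $y$ be any solution. By the planting equations, every colour used by $y$ appears on $a$, on $b$, or on a variable private to a prefix of $\tuple{z}$. Suppose that $y$ uses a colour outside $\tuple{c}$. Then $\tuple{z}$ has length less than $\kappa$, and the colour appears on some $x$ private to a prefix of $\tuple{z}$. So $(\tuple{z},x)$ is a slot. The task $T((\tuple{z},x),(\tuple{c},y(x)))$ imposes fewer planting equations, and hence $y$ solves it. This contradicts the choice of $\tuple{z}$.

The separators that precede $\Sep(\tuple{z},\psi_{\tuple{z}})$ in $w$ belong to other slots at least as long as $\tuple{z}$. None of these is a prefix of $\tuple{z}$, so $y$ makes them all void. By Lemma~\ref{lem:extract}, every solution of this task yields a satisfying assignment of $\psi_{\tuple{z}}$.

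\emph{Averaging.} For each pair $(\tuple{z},\tuple{c})$, consider the following procedure. Search for a solution of $T(\tuple{z},\tuple{c})$ by Lemma~\ref{lem:witness}(iii). If one is found and it uses only the colours $\tuple{c}$, test whether some $\alpha_g$ from Lemma~\ref{lem:extract} satisfies $\psi_{\tuple{z}}$. Say that the procedure \emph{succeeds} if one does. It runs in polynomial time with an oracle for $\QCSP(\B)$, and \emph{it does not use $\alpha_{\tuple{z}}$}. We have shown that, for every choice of satisfiable formulae, at least one of these procedures succeeds. Let $P$ be the number of procedures, which is polynomial in $n$.

Let $U\subseteq\Psi_n$ be a non-empty set of satisfiable formulae. Draw the formulae of all slots independently and uniformly from $U$. Some fixed pair $(\tuple{z},\tuple{c})$ succeeds with probability at least $1/P$. We can then fix the formulae of all slots other than $\tuple{z}$ so that it succeeds for at least a $1/P$ fraction of the choices $\psi_{\tuple{z}}\in U$. Record $(\tuple{z},\tuple{c})$, those formulae and their satisfying assignments as one piece of advice.

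Begin with the set of all satisfiable members of $\Psi_n$, and repeatedly remove the formulae handled by a new piece of advice. None is left after $O(Pn^3)$ rounds. To decide $\psi\in\Psi_n$, place it in the designated slot of each piece of advice, and accept if some procedure succeeds. Success exhibits a satisfying assignment, so no unsatisfiable formula is accepted. Hence 3-SAT is in $\mathrm{P}^{\QCSP(\B)}/\mathrm{poly}$.
\end{proof}

\subsection{Limit of the method}
\label{sec:limit}

Both hardness proofs need a bound on the number of colours. They do not cover reductions whose blocks grow with the input, or reductions that place existential quantifiers between the blocks.

Nor do they cover the elimination of universal quantifiers in \cite{Zhuk21}, but that method fails on $\LL$ for a simpler reason. It requires that the $r$th power of the domain be generated, under polymorphisms, by polynomially many tuples. Take distinct assignments $u_1,u_2$ to $r\geq2$ variables. Let $w$ have, for each other assignment, a term satisfied by that assignment alone. Then $\varphi_w$ fails only on the two tuples encoding $(u_1,u_2)$ and $(u_2,u_1)$. Indeed, after a non-letter all later sets of states may be taken empty. A generating set must contain one of these two tuples for each such pair, so it has at least $\binom{2^r}{2}$ members.

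\section{Canonical Representatives}
\label{sec:core}

\subsection{Q-cores are not unique}

A \emph{Q-core} of a finite $\A$ is a substructure, not necessarily induced, that has the same QCSP as $\A$ and is minimal under inclusion with this property \cite{CMM}. Let $\DC_n$ be the directed cycle of length $n$, so that $\DC_1$ is a loop.

\begin{prop}
The digraph $\mathcal{H}:=\DC_1\uplus\DC_2\uplus\DC_3\uplus\DC_6$ has the non-isomorphic Q-cores $\mathcal{H}_1:=\DC_1\uplus\DC_2\uplus\DC_3$ and $\mathcal{H}_2:=\DC_1\uplus\DC_6$.
\end{prop}
\begin{proof}
Sending spare cycles to the loop gives $\mathcal{H}\surhom\mathcal{H}_1$ and $\mathcal{H}\surhom\mathcal{H}_2$. The components of $\mathcal{H}_1^2$ include cycles of lengths $1$, $2$, $3$ and $6$, and the rest can be sent to the loop. So $\mathcal{H}_1^2\surhom\mathcal{H}$. The square $\mathcal{H}_2^2$ consists of a loop and eight copies of $\DC_6$, each of which maps onto any cycle of $\mathcal{H}$. So $\mathcal{H}_2^2\surhom\mathcal{H}$. The three digraphs therefore have the same QCSP.

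A substructure with this QCSP satisfies $\forall x\exists y\,E(x,y)$ and $\exists x\,E(x,x)$. It is thus a union of whole cycles that includes the loop. It must also falsify, for both $j=2$ and $j=3$, the pH sentence saying that every vertex lies on a closed walk of length $j$. No proper substructure of $\mathcal{H}_1$ or $\mathcal{H}_2$ meets these conditions.
\end{proof}

The sentences used here contain no equalities, so the proposition also holds for equality-free pH logic.

\subsection{The countable core}

\begin{thm}
\label{thm:core}
To each finite $\A$ with at least two elements one can assign a countable structure $\Omega(\A)$ so that the following hold.
\begin{itemize}
\item[I.] $\QCSP(\Omega(\A))=\QCSP(\A)$.
\item[II.] The QCSP of any expansion of $\Omega(\A)$ by finitely many constants is logspace equivalent to $\QCSP(\A)$.
\item[III.] $\Omega(\A)\cong\Omega(\A')$ iff $\QCSP(\A)=\QCSP(\A')$.
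\end{itemize}
\end{thm}

For $m\geq1$, let $F_m$ be the finite set of functions $A^\omega\to A$ that depend only on the first $m$ coordinates. Let $\pi_m\in F_m\setminus F_{m-1}$ be the $m$th projection. With its projections named, $F_m$ is the Superprodukt of \cite{CMM}. A formula is \emph{valid at} a tuple of functions if it holds on $\A$ at their values, for every argument in $A^\omega$. For a tuple $\tuple{f}$ from $F_m$, the following facts are immediate.
\begin{itemize}
\item $\exists y\,\varphi$ is valid at $\tuple{f}$ iff $\varphi$ is valid at $(\tuple{f},g)$ for some function $g$, and then $g$ can be chosen in $F_m$.
\item $\forall y\,\varphi$ is valid at $\tuple{f}$ iff $\varphi$ is valid at $(\tuple{f},\pi_{m+1})$, and then $\varphi$ is valid at $(\tuple{f},g)$ for every $g$.
\end{itemize}
Call a map between sets of functions \emph{positive} if each pH formula valid at a tuple is also valid at its image.

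We take cores one level at a time, each relative to the last. Put $C_0:=\emptyset$. Among the positive maps $F_m\to F_m$ that fix $C_{m-1}\cup\{\pi_m\}$ pointwise, choose $\rho_m$ with image of least size. Replacing it by a power, we may assume that it fixes its image pointwise. Let $C_m$ be that image, so that $C_{m-1}\cup\{\pi_m\}\subseteq C_m$. The structure $\Omega(\A)$ has domain $\bigcup_m C_m$, and an atom holds in it iff it is valid.

\begin{lem}
\label{lem:undo}
Let $h:C_m\to F_m$ be positive and fix $C_{m-1}\cup\{\pi_m\}$ pointwise. Then $\rho_m\circ h$ permutes $C_m$. Further, for $\tuple{f}$ from $C_m$, each pH formula valid at $h(\tuple{f})$ is valid at $\tuple{f}$.
\end{lem}
\begin{proof}
The map $\rho_m\circ h\circ\rho_m$ was a candidate in the choice of $\rho_m$, so its image is all of $C_m$. Hence $\rho_m\circ h$ is a permutation, say of order $j$. The positive map $(\rho_m\circ h)^{j-1}\circ\rho_m$ sends $h(\tuple{f})$ to $\tuple{f}$.
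\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
(I.) We show by induction on pH formulae that $\Omega(\A)\models\varphi(\tuple{f})$ iff $\varphi$ is valid at $\tuple{f}$. Atoms and conjunctions are clear. Let $\tuple{f}$ come from $C_m$. For $\exists$, use the first fact above, and replace a witness $g\in F_m$ by $\rho_m(g)\in C_m$. For $\forall$, use the second fact and note that $\pi_{m+1}\in C_{m+1}$. The case of sentences gives Part I.

(II.) Let $\tuple{c}_m$ enumerate $C_m$, and introduce a variable $v_f$ for each $f\in C_m$. There are finitely many relations of a given arity on $A$. So some pH formula $\theta_m$ is valid at $\tuple{c}_m$ and implies, on $\A$, every pH formula valid there. Let $\mathsf{Q}_m$ be the quantifier string consisting of $\forall v_{\pi_m}$, followed by $\exists v_f$ for all other $f\in C_m\setminus C_{m-1}$. We claim that, for every pH formula $\psi$ in these variables,
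\begin{equation}
\label{eq:simulate}
\psi\text{ is valid at }\tuple{c}_m\quad\Longleftrightarrow\quad\A\models\mathsf{Q}_1\cdots\mathsf{Q}_m\,(\theta_m\wedge\psi).
\end{equation}
From left to right, the functions in $\tuple{c}_m$ themselves form a winning strategy for Existential.

From right to left we use induction on $m$, the case $m=0$ being trivial. Put $\chi:=\mathsf{Q}_m(\theta_m\wedge\psi)$. Since $\theta_m$ implies $\theta_{m-1}$ on $\A$, so does $\chi$. The inductive hypothesis now shows that $\chi$ is valid at $\tuple{c}_{m-1}$. Instantiate $v_{\pi_m}$ by $\pi_m$, and choose witnesses in $F_m$ for the existential variables. This gives a map $h:C_m\to F_m$ that fixes $C_{m-1}\cup\{\pi_m\}$, with $\theta_m\wedge\psi$ valid at $h(\tuple{c}_m)$. The choice of $\theta_m$ makes $h$ positive. By Lemma~\ref{lem:undo}, $\psi$ is valid at $\tuple{c}_m$.

Any finitely many constants lie in one $C_m$. Given a sentence that uses them, replace each atom $x=f$ by $x=v_f$ to obtain $\psi$. By the proof of Part I, the sentence is true iff $\psi$ is valid at $\tuple{c}_m$. As $m$ is fixed, (\ref{eq:simulate}) is a logspace reduction to $\QCSP(\A)$. The reduction in the other direction is the identity.

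(III.) Isomorphism implies $\QCSP(\A)=\QCSP(\A')$ by Part I. Conversely, assume this equality, and mark the objects built from $\A'$ with primes. We construct an increasing sequence of positive bijections $\beta_m:C_m\to C'_m$ with positive inverses. The empty map $\beta_0$ qualifies, because $\A$ and $\A'$ satisfy the same pH sentences.

Suppose that $\beta_{m-1}$ is given. Choose a pH formula $\theta$ that is valid at $\tuple{c}_m$ and implies, on $\A'$, every pH formula valid at $\tuple{c}_m$. This is possible since $A'$ is finite. The formula $\mathsf{Q}_m\theta$ is valid at $\tuple{c}_{m-1}$, and hence at $\beta_{m-1}(\tuple{c}_{m-1})$. Choosing witnesses gives a positive map $C_m\to F'_m$ that extends $\beta_{m-1}$ and sends $\pi_m$ to $\pi'_m$. Composing with $\rho'_m$, we obtain $\beta_m:C_m\to C'_m$.

Symmetrically, there is a positive $\gamma_m:C'_m\to C_m$ that extends $\beta_{m-1}^{-1}$ and sends $\pi'_m$ to $\pi_m$. By Lemma~\ref{lem:undo}, both $\gamma_m\circ\beta_m$ and $\beta_m\circ\gamma_m$ are permutations. So $\beta_m$ is a bijection. Its inverse has the form $(\gamma_m\circ\beta_m)^j\circ\gamma_m$ and is therefore positive. The union of the $\beta_m$ is the required isomorphism.
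\end{proof}

\begin{remark}
Taking $\A'=\A$ in Part III shows that $\Omega(\A)$ does not depend on the choice of the maps $\rho_m$. The identity is a gadget reduction from $\LL$ to $\Omega(\LL)$, which stays tractable whichever finitely many elements are named. The argument of Section~\ref{sec:idem} fails here because some projection is always left unused.
\end{remark}

\section{The Counting Problem}
\label{sec:count}

The problem $\#\QCSP(\A)$ takes a pH formula together with a list of its free variables, and asks for the number of satisfying assignments in $\A$. Its restriction to quantifier-free formulae is $\#\CSP(\A)$. Reductions in this section are polynomial-time Turing reductions.

\subsection{Adding constants}

The following argument adapts the one that Bulatov and Dalmau \cite{BD} gave for $\#\CSP$.

\begin{prop}
\label{prop:pin}
For every finite $\A$, the problems $\#\QCSP(\A)$ and $\#\QCSP(\A^c)$ are equivalent.
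\end{prop}
\begin{proof}
One direction is trivial. For the other, take a formula $\varphi$ over $\A^c$. Introduce a free variable $v_a$ for each $a\in A$, and replace each atom $x=a$ by $x=v_a$. For each tuple $(a_1,\ldots,a_k)$ in each relation $R$ of $\A$, conjoin $R(v_{a_1},\ldots,v_{a_k})$. In any solution of the resulting formula, the values of the $v_a$ form an endomorphism of $\A$.

For a partition $\mathcal{P}$ of $A$, let $m_{\mathcal{P}}$ count the solutions whose endomorphism has kernel $\mathcal{P}$. By adding equalities between the $v_a$, we obtain from the oracle the sum of $m_{\mathcal{P}'}$ over all $\mathcal{P}'$ at least as coarse as $\mathcal{P}$. These sums form a triangular system of fixed size, from which we recover every $m_{\mathcal{P}}$. An injective endomorphism of a finite structure is an automorphism. So the value at the discrete partition is $|\mathrm{Aut}(\A)|$ times the number of solutions of $\varphi$.
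\end{proof}

\subsection{A trichotomy}

Split the coordinates of a relation $R$ into three non-empty groups, and consider the matrix whose $(\tuple{x},\tuple{y})$ entry is $|\{\tuple{z}:(\tuple{x},\tuple{y},\tuple{z})\in R\}|$. A structure is \emph{strongly balanced} \cite{DR} if, for every pp-definable $R$ and every such splitting, the non-zero rows and columns of this matrix can be permuted into block-diagonal form with blocks of rank one. We use the following results, in which $\B$ is finite.
\begin{itemize}
\item[(a)] If $\B$ is not strongly balanced, then $\#\CSP(\B)$ is \#P-complete. If it is strongly balanced, then it has a Mal'tsev polymorphism \cite{Bulatov13,DR}.
\item[(b)] If $\B$ has a Mal'tsev polymorphism, then $\QCSP(\B)$ is in P \cite{BBCJK}.
\item[(c)] $\QCSP(\B)$ is in $\Pi^{\mathrm P}_2$ or is Pspace-complete \cite{Zhuk24}.
\item[(d)] Counting the polynomial-length witnesses of a predicate in the polynomial hierarchy reduces to \#SAT \cite{TW}.
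\end{itemize}

\begin{thm}
\label{thm:count}
Let $\A$ be a finite structure.
\begin{itemize}
\item[I.] If $\A^c$ is strongly balanced, then $\#\QCSP(\A)$ is in $\mathrm{FP}$.
\item[II.] If $\A^c$ is not strongly balanced and $\QCSP(\A^c)$ is in $\Pi^{\mathrm P}_2$, then $\#\QCSP(\A)$ is equivalent to $\#\mathrm{SAT}$.
\item[III.] In all other cases, $\#\QCSP(\A)$ is equivalent to a Pspace-complete problem.
\end{itemize}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:pin} we may work over $\A^c$. Let $R\subseteq A^n$ be the relation defined by the input. Whether some tuple of $R$ takes prescribed values in prescribed coordinates is an instance of $\QCSP(\A^c)$.

(I.) We follow the strategy of the counting algorithms in \cite{DR,CC}, using only the test just described. By (a) and (b), the test runs in polynomial time. Fixing coordinates one by one, we can also find a tuple of $R$ with prescribed values whenever there is one. We may assume that $R$ is non-empty.

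For $\tuple{u}\in A^j$, let $N(\tuple{u})$ be the number of tuples in $R$ that begin with $\tuple{u}$. The relation $R$ is pp-definable in $\A^c$, since a universal quantifier can be expanded into a conjunction over the constants. The length of this definition does not matter. Fix $1\leq j\leq n$, and apply strong balance to $R$ padded with a constant coordinate at each end. It shows that two rows of the matrix $(N(\tuple{u}a))_{\tuple{u}\in A^{j-1},\,a\in A}$ are proportional whenever they are both non-zero in some column. The sum of row $\tuple{u}$ is $N(\tuple{u})$. So, for each $a$ that occurs in coordinate $j$ of $R$, the ratio
\[
\lambda_j(a):=N(\tuple{u})/N(\tuple{u}a)
\]
is the same for all $\tuple{u}$ with $N(\tuple{u}a)>0$. For $\tuple{t}\in R$ we have $N(\tuple{t})=1$, and hence
\begin{equation}
\label{eq:product}
N(t_1\ldots t_j)=\prod_{i>j}\lambda_i(t_i).
\end{equation}

We compute $\lambda_j$ for $j=n,\ldots,1$ in turn. Given $a$, find a tuple of $R$ with $a$ in coordinate $j$, and let $\tuple{u}$ consist of its first $j-1$ entries. For each $b\in A$, search for a tuple of $R$ that begins with $\tuple{u}b$. If there is none then $N(\tuple{u}b)=0$, and otherwise (\ref{eq:product}) gives $N(\tuple{u}b)$. These values determine $\lambda_j(a)$. Each ratio has numerator and denominator at most $|A|^n$, so the arithmetic takes polynomial time. Finally, (\ref{eq:product}) with $j=0$ gives $|R|$.

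(II.) The problem includes $\#\CSP(\A^c)$, which is \#P-hard by (a). Membership in $R$ is a $\Pi^{\mathrm P}_2$ predicate, so (d) gives the converse reduction.

(III.) By (c), $\QCSP(\A^c)$ is Pspace-complete, and it is the special case with no free variables. Conversely, the tuples of $R$ can be enumerated and counted in polynomial space.
\end{proof}

\section{Final Remarks}

\textbf{The idempotency problem}. It remains open whether every finite QCSP is equivalent to one with constants under unrestricted polynomial-time reductions. Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, a positive answer needs a reduction that is not local. A natural next case is that of gadgets that replace a universal quantifier by an alternating string of quantifiers. Can such a gadget take $\LL$ to a tractable finite template with constants? We would also like to know the least size of a template with the properties of $\LL$. We have made no effort to reduce its $68$ elements.

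\textbf{The countable core}. For which $\A$ is $\Omega(\A)$ $\omega$-categorical? And when can it be replaced by a finite template with the same QCSP, to which constants can be added at no cost? Theorem~\ref{thm:main} shows that this is not always possible unless $\mathrm{P}=\mathrm{NP}$.

\end{document}
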